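# A Short Proof of the Asymptotic Optimality of Groupwise Fekete-Point Antenna Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we revisit the placement of antennas in non-uniform linear arrays (NULAs) for line-of-sight (LoS) multiple-input multiple-output (MIMO) channels. Wang, Li, Peng, Liew and Vucetic showed that, at long range, the product of the $K$ largest channel eigenvalues is maximized by $K$ equal groups of antennas located at the Fekete points. We give a short, self-contained proof based on one factorization. Diagonalizing a quadratic form on a $K$-dimensional subspace turns an arbitrary array into $K$ weighted points. The leading term of the eigenvalue product is then the determinant of a product of square matrices, and the inequality of arithmetic and geometric means maximizes it. The proof also gives uniqueness of the optimum and an error bound that is uniform over all deployments, including those with co-located antennas.

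## I. Introduction

Millimeter wave links often rely on a single LoS path. When such a link is long compared with the array apertures, the channel matrix is close to rank one, and its weaker eigenmodes depend strongly on where the antennas are placed. Wang *et al.* [1] determined the best placement in this regime. To carry $K$ streams, an array whose size is divisible by $K$ should be split into $K$ equal groups, one at each Fekete point of the aperture. The same design has recently been applied to synthetic aperture beamforming [2].

The proof in [1] has two parts. The first obtains, in turn, the orders of all eigenvalues, the limits of the eigenvectors, the leading coefficients, and a closed form for these coefficients. The second maximizes the resulting polynomial, using Lagrange interpolation, Hadamard's inequality and a quoted inequality for the Lagrange polynomials that is due to Fejér [3].

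Both parts have counterparts in other fields. For symmetric kernel matrices, the orders of the eigenvalues follow from the minimax principle [4], and Barthelmé and Usevich [5] found the leading coefficients by expanding sums of principal minors. The polynomial maximization is the D-optimal design problem for polynomial regression. Hoel [6] solved it using the theorem of de la Garza [7] that every design has the same information matrix as a design with at most $K$ points; see also Guest [8]. It can alternatively be solved through the Kiefer–Wolfowitz equivalence theorem [9]. Each of these routes needs a structural result for the optimization and a separate spectral analysis for the channel.

In this paper, one elementary factorization serves both purposes. Our contributions are as follows.

- We estimate the eigenvalue product directly, by cutting the Taylor series of the channel after $K$ terms. No eigenvector limits, individual leading coefficients or expansions in minors are needed. The estimate is uniform, so it justifies exchanging the maximization with the long-range limit. It also covers the groupwise arrays themselves, whereas the eigenvalue argument in [1, Appendix A] needs distinct receive positions.
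- We prove the optimality theorem [1, Theorem 4], with uniqueness. The upper bound uses nothing about the Fekete points except their definition. Fejér's inequality, orthogonal polynomials, moment theory and duality do not appear.
- We recover the remaining asymptotic results of [1] as a corollary, and show by two examples that the hypotheses and the objective of the theorem matter.

The factorization has classical roots. It is the Krylov-subspace identity of Lanczos-type methods [10], which also underlies the Golub–Welsch construction of Gauss quadrature [11], and it is a matrix form of de la Garza's reduction. Finishing with the arithmetic and geometric means follows Hoel. We claim neither idea. The simplification is that the reduction is proved in a few lines, with no nondegeneracy assumption, and is applied to the channel as well as to the design problem. The whole proof of the main theorem is in Appendices A–C.

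*Notations*: Vectors and matrices are in boldface, $\mathbf 1$ is the all-one vector, and $j=\sqrt{-1}$. The norm $\|\cdot\|$ is the Euclidean or spectral norm, and $\sigma_k(\mathbf X)$ is the $k$-th largest singular value of $\mathbf X$. We use the spectral theorem for real symmetric matrices, the inequality of arithmetic and geometric means (AM–GM), and Weyl's inequality [12, Sec. 7.3], which states that matrices of equal size satisfy

$$|\sigma_k(\mathbf X)-\sigma_k(\mathbf Y)|\le\|\mathbf X-\mathbf Y\|\quad\text{for every }k. \tag{1}$$

## II. Preliminaries

### A. System Model

We adopt the model of [1]. There are $M$ receive and $N\ge M$ transmit antennas, with normalized positions $\boldsymbol\alpha\in[-1,1]^M$ and $\boldsymbol\beta\in[-1,1]^N$ listed in non-decreasing order. Positions may coincide. After removing a scalar and two diagonal unitary factors, the channel matrix is

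$$\mathbf H=\{e^{j\tau\alpha_m\beta_n}\}\in\mathbb C^{M\times N}. \tag{2}$$

Here $\tau>0$ is proportional to the product of the effective apertures divided by the link distance, so long range means $\tau\to0$. We write $\sigma_k=\sigma_k(\mathbf H)$. The eigenvalues of $\mathbf H\mathbf H^H$ are $\mu_k=\sigma_k^2$.

### B. Vandermonde Matrices and Fekete Points

For $1\le K\le M$, put $\mathbf A=\operatorname{diag}(\boldsymbol\alpha)$ and

$$\mathbf C_K(\boldsymbol\alpha)=(\mathbf 1,\ \mathbf A\mathbf 1,\ \dots,\ \mathbf A^{K-1}\mathbf 1),\qquad f_K(\boldsymbol\alpha)=\det\!\big(\mathbf C_K(\boldsymbol\alpha)^T\mathbf C_K(\boldsymbol\alpha)\big).$$

The same definitions apply to $\boldsymbol\beta$. By the Cauchy–Binet formula,

$$f_K(\boldsymbol\alpha)=\sum_{\mathcal S\subset\{1,\dots,M\},\ |\mathcal S|=K}\ \ \prod_{m<l,\ m,l\in\mathcal S}(\alpha_l-\alpha_m)^2, \tag{3}$$

which identifies $f_K$ with the function $f_{M,K}$ of [1].

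For $\mathbf x\in\mathbb R^K$, let $\mathbf V(\mathbf x)=\mathbf C_K(\mathbf x)$ be the square Vandermonde matrix, and let

$$\Delta_K=\max_{\mathbf x\in[-1,1]^K}|\det\mathbf V(\mathbf x)|=\max_{\mathbf x\in[-1,1]^K}\ \prod_{k<l}|x_l-x_k|>0 .$$

The entries of a maximizer are the *Fekete points*. For $K\ge2$ they include $\pm1$, since moving an extreme point outward increases the product. They are unique up to order, since $\sum_{k<l}\ln(x_l-x_k)$ is strictly concave on the convex set $-1=x_1<\dots<x_K=1$.

### C. Reduction to $K$ Weighted Points

The following lemma drives the whole argument.

**Lemma 1.** *Let $1\le K\le M$ and $\boldsymbol\alpha\in[-1,1]^M$. There are a real $M\times K$ matrix $\mathbf U$ with orthonormal columns, points $\mathbf x\in[-1,1]^K$, and a vector $\mathbf b\in\mathbb R^K$ with $\sum_k b_k^2=M$, such that $\mathbf U^T\mathbf A\mathbf U=\operatorname{diag}(\mathbf x)$ and*

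$$\mathbf C_K(\boldsymbol\alpha)=\mathbf U\mathbf Z,\qquad \mathbf Z=\operatorname{diag}(\mathbf b)\,\mathbf V(\mathbf x). \tag{4}$$

*In particular,*

$$f_K(\boldsymbol\alpha)=(\det\mathbf Z)^2=b_1^2\cdots b_K^2\,\big(\det\mathbf V(\mathbf x)\big)^2. \tag{5}$$

The proof is given in Appendix A. Informally, the first $K$ Taylor terms of the channel see every array as $K$ groups, with $b_k^2$ antennas at position $x_k$. These group sizes need not be integers.

## III. Asymptotic Analysis

Define

$$t_k=\frac{\tau^{k-1}}{(k-1)!},\qquad c_K(\tau)=t_1t_2\cdots t_K .$$

**Theorem 1.** *For $1\le K\le M$, $0<\tau\le1$ and all deployments $\boldsymbol\alpha,\boldsymbol\beta$,*

$$\left|\frac{\sigma_1\cdots\sigma_K}{c_K(\tau)}-\sqrt{f_K(\boldsymbol\alpha)f_K(\boldsymbol\beta)}\right|\le 2(MN)^{K/2}\,\tau. \tag{6}$$

The proof is given in Appendix B. The optimization in Section IV needs only (6). For completeness, the next corollary recovers Theorems 1–3 and Corollary 1 of [1]. Its proof is given in Appendix D.

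**Corollary 1.** *Fix $\boldsymbol\alpha$ and $\boldsymbol\beta$, each with at least $k$ distinct entries. In the thin QR decomposition of $\mathbf C_k(\boldsymbol\alpha)$ with positive diagonal, let $\mathbf q_k$ be the $k$-th orthonormal column and $r_k(\boldsymbol\alpha)$ the $k$-th diagonal entry. Define $r_k(\boldsymbol\beta)$ likewise. Then $r_k^2=f_k/f_{k-1}$, where $f_0=1$, and as $\tau\to0$,*

$$\mu_k=\left(\frac{r_k(\boldsymbol\alpha)\,r_k(\boldsymbol\beta)}{(k-1)!}\right)^2\tau^{2(k-1)}\big(1+O(\tau)\big). \tag{7}$$

*In particular, $\ln\mu_k/\ln\tau\to2(k-1)$. The unit eigenvector of $\mathbf H\mathbf H^H$ for $\mu_k$ converges to $\mathbf q_k$, up to a phase factor.*

## IV. NULA Deployment Optimization

### A. Problem Formulation

Let $K$ be the target number of streams. We assume $2\le K\le M$, because $f_1(\boldsymbol\alpha)=M$ for every array. Keeping the labels of [1], we consider

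$$\textbf{P2:}\quad\max_{\boldsymbol\alpha,\boldsymbol\beta}\ \mu_1\cdots\mu_K\qquad\text{and}\qquad\textbf{P5:}\quad\max_{\boldsymbol\alpha}\ f_K(\boldsymbol\alpha).$$

Problem **P2** maximizes the high-SNR rate of $K$ equal-power streams. We call a family of deployments $(\boldsymbol\alpha(\tau),\boldsymbol\beta(\tau))$ *asymptotically optimal* if its objective in **P2**, divided by the maximum at the same $\tau$, tends to $1$ as $\tau\to0$.

When $K$ divides $M$, the *groupwise Fekete-point deployment* $\boldsymbol\alpha^*$ places $M/K$ antennas at each of the $K$ Fekete points. When $K$ divides $N$, we define $\boldsymbol\beta^*$ in the same way.

### B. The Optimal Deployment

We can now state the main theorem.

**Theorem 2.**

*(a) Every $\boldsymbol\alpha\in[-1,1]^M$ satisfies*

$$f_K(\boldsymbol\alpha)\le(M/K)^K\Delta_K^2. \tag{8}$$

*Equality holds if and only if $K$ divides $M$ and $\boldsymbol\alpha=\boldsymbol\alpha^*$. Hence, when $K$ divides $M$, the unique solution of* **P5** *is $\boldsymbol\alpha^*$.*

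*(b) Suppose that $K$ divides $M$ and $N$. As $\tau\to0$,*

$$\max_{\boldsymbol\alpha,\boldsymbol\beta}\ \mu_1\cdots\mu_K=\left(\frac{MN}{K^2}\right)^{K}\Delta_K^4\,c_K(\tau)^2\,\big(1+O(\tau)\big). \tag{9}$$

*A family of deployments is asymptotically optimal if and only if it converges to $(\boldsymbol\alpha^*,\boldsymbol\beta^*)$.*

The proof is given in Appendix C. Part (a) contains Theorem 4 of [1], and part (b) is a precise form of the asymptotic optimality asserted there.

By part (b), the fixed deployment $(\boldsymbol\alpha^*,\boldsymbol\beta^*)$ is asymptotically optimal, and the exact solutions of **P2** converge to it. Each group may also be realized as a small uniform array inside the aperture. Asymptotic optimality is kept exactly when the normalized groups shrink to the Fekete points.

## V. Numerical Examples and Discussions

Neither example below is needed for Theorem 2. Both can be checked by hand.

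### A. When $K$ Does Not Divide $M$

A footnote in [1] suggests, on numerical evidence, that nearly equal groups at the Fekete points remain optimal without divisibility. This fails for $K=5$ and $M=6$.

For $\boldsymbol\alpha=(-1,-\sqrt s,-\sqrt t,\sqrt t,\sqrt s,1)$, the Gram matrix splits into blocks of even and odd powers. Taking their determinants gives

$$f_5(\boldsymbol\alpha)=32\big[(1-s)(1-t)(s-t)\big]^2\big[st(s-t)^2+s(1-s)^2+t(1-t)^2\big].$$

The five Fekete points are $0$, $\pm\sqrt{3/7}$ and $\pm1$. By (3), six antennas placed on them give at most

$$2\Delta_5^2=\frac{221184}{823543}<0.2686 .$$

The array $(-1,-\frac23,-\frac1{10},\frac1{10},\frac23,1)$ gives $f_5>0.2700$. The corresponding question for exact regression designs has long been studied (see, e.g., [13]), and we claim no priority for this phenomenon.

### B. The Choice of Objective

In [1], **P2** stands in for maximizing the *effective multiplexing gain*, which is the number of indices $k$ with $\mu_k/\mu_1\ge\Gamma$ for a threshold $\Gamma$. The formal optimization in [1], like Theorem 2, concerns **P2** and **P5**. The threshold criterion itself can have a different optimum.

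Take $K=3$ and $M=N=12$, with the same array at both ends and groups at $-1,0,1$. The group sizes $(4,4,4)$ give $r_3^2=8/3$. The sizes $(3,6,3)$, which are the classical design for estimating a leading coefficient [14], give $r_3^2=3$. By (7), the second array has a ratio $\mu_3/\mu_1$ that is asymptotically larger by the factor $81/64$. For every sufficiently small $\tau$, there is therefore a threshold at which it supports three streams and the equal groups support only two.

## VI. Conclusions

In this paper, we gave a short proof that the groupwise Fekete-point deployment asymptotically maximizes the product of the $K$ largest eigenvalues of a LoS MIMO channel, when $K$ divides the array sizes. One diagonalization reduces each array to $K$ weighted points. The objective then factors, to leading order, into weights and Vandermonde determinants. The AM–GM inequality makes the weights equal, and the Fekete points maximize the determinants by definition.

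## VII. Appendices

### A. Proof of Lemma 1

Choose a $K$-dimensional subspace of $\mathbb R^M$ that contains $\mathbf 1,\mathbf A\mathbf 1,\dots,\mathbf A^{K-1}\mathbf 1$. By the spectral theorem, it has an orthonormal basis $\mathbf U=(\mathbf u_1,\dots,\mathbf u_K)$ for which $\mathbf X=\mathbf U^T\mathbf A\mathbf U$ is diagonal. The diagonal entries $x_k=\mathbf u_k^T\mathbf A\mathbf u_k$ lie in $[-1,1]$.

Put $\mathbf b=\mathbf U^T\mathbf 1$. The projection $\mathbf U\mathbf U^T$ fixes $\mathbf A^i\mathbf 1$ for $0\le i<K$. Hence $\mathbf 1=\mathbf U\mathbf b$, so $\|\mathbf b\|^2=M$, and by induction

$$\mathbf A^{i}\mathbf 1=\mathbf U\mathbf U^T\mathbf A\,(\mathbf A^{i-1}\mathbf 1)=\mathbf U\mathbf U^T\mathbf A\mathbf U\mathbf X^{i-1}\mathbf b=\mathbf U\mathbf X^{i}\mathbf b,\qquad 1\le i<K .$$

The vectors $\mathbf X^i\mathbf b$, $0\le i<K$, are the columns of $\operatorname{diag}(\mathbf b)\mathbf V(\mathbf x)$. This proves (4), and (5) follows from $\mathbf U^T\mathbf U=\mathbf I$. ∎

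### B. Proof of Theorem 1

Let $\mathbf H_k$ be obtained by keeping the first $k$ Taylor terms of each entry of (2), with $\mathbf H_0=\mathbf 0$. Thus

$$\mathbf H_k=\mathbf C_k(\boldsymbol\alpha)\,\mathbf T_k\,\mathbf C_k(\boldsymbol\beta)^T,\qquad\mathbf T_k=\operatorname{diag}(t_1,jt_2,\dots,j^{k-1}t_k),$$

and $\mathbf H_k$ has rank at most $k$. For real $\theta$, the remainder of $e^{j\theta}$ after $k$ terms has modulus at most $|\theta|^k/k!$. With $\rho=\sqrt{MN}$, this gives

$$\|\mathbf H-\mathbf H_k\|\le\rho\,t_{k+1}. \tag{10}$$

Applying Lemma 1 at both ends, we have $\mathbf H_K=\mathbf U(\mathbf Z\mathbf T_K\mathbf Z'^T)\mathbf U'^T$, where primes refer to $\boldsymbol\beta$. The outer factors $\mathbf U,\mathbf U'$ have orthonormal columns, and the three inner factors are square. So the singular values $s_k=\sigma_k(\mathbf H_K)$ satisfy

$$s_1\cdots s_K=|\det(\mathbf Z\mathbf T_K\mathbf Z'^T)|=c_K(\tau)\sqrt{f_K(\boldsymbol\alpha)f_K(\boldsymbol\beta)}. \tag{11}$$

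For $1\le k\le K$, use (1) and (10) to compare $\mathbf H$ first with $\mathbf H_{k-1}$, whose $k$-th singular value is zero, and then with $\mathbf H_K$. Since $\tau\le1$,

$$0\le\frac{\sigma_k}{\rho\,t_k}\le1,\qquad\frac{|s_k-\sigma_k|}{\rho\,t_k}\le\frac{t_{K+1}}{t_k}\le\frac\tau K .$$

If each of $K$ numbers in $[0,1]$ changes by at most $\tau/K$, their product changes by at most $(1+\tau/K)^K-1\le e^\tau-1\le2\tau$. Therefore

$$|\sigma_1\cdots\sigma_K-s_1\cdots s_K|\le2\tau\rho^Kc_K(\tau),$$

and (6) follows from (11). ∎

### C. Proof of Theorem 2

*The bound.* By (5), AM–GM and the definition of $\Delta_K$,

$$f_K(\boldsymbol\alpha)=b_1^2\cdots b_K^2\,\big(\det\mathbf V(\mathbf x)\big)^2\le(M/K)^K\Delta_K^2 .$$

*The equality case.* First let $\boldsymbol\alpha$ take exactly $K$ distinct values $z_k$, with multiplicities $n_k$. Its Gram matrix is $\mathbf V(\mathbf z)^T\operatorname{diag}(\mathbf n)\mathbf V(\mathbf z)$, so

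$$f_K(\boldsymbol\alpha)=n_1\cdots n_K\,\big(\det\mathbf V(\mathbf z)\big)^2 .$$

This attains the bound exactly when every $n_k$ equals $M/K$ and the $z_k$ are the Fekete points.

It remains to show that equality in (8) forces exactly $K$ distinct values. Under equality, $\mathbf C_K(\boldsymbol\alpha)$ has rank $K$, so there are at least $K$ values. Also, the entries of $\mathbf x$ are the Fekete points, so some $x_k$ equals $1$. Then $\mathbf u_k^T(\mathbf I-\mathbf A)\mathbf u_k=0$, and since $\mathbf I-\mathbf A$ is positive semidefinite, $(\mathbf I-\mathbf A)\mathbf u_k=\mathbf 0$. As $\mathbf Z$ in (4) is invertible, $\mathbf u_k=p(\mathbf A)\mathbf 1$ for a nonzero polynomial $p$ of degree less than $K$. Every $\alpha_m$ is therefore a root of $(1-z)p(z)$, which has at most $K$ roots. This proves (a).

*The limit.* Ordered pairs of deployments form a compact set. On this set, Theorem 1 shows that the continuous function $F_\tau=\sigma_1\cdots\sigma_K/c_K(\tau)$ is uniformly within $O(\tau)$ of the continuous function $F=\sqrt{f_K(\boldsymbol\alpha)f_K(\boldsymbol\beta)}$. By (a), applied to both arrays, $F$ has the unique maximizer $(\boldsymbol\alpha^*,\boldsymbol\beta^*)$, with value

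$$F^*=(MN/K^2)^{K/2}\Delta_K^2>0 .$$

Hence $\max F_\tau=F^*+O(\tau)$, which gives (9). A family is thus asymptotically optimal exactly when $F$ tends to $F^*$ along it. By compactness and uniqueness, this happens exactly when the family converges to $(\boldsymbol\alpha^*,\boldsymbol\beta^*)$. ∎

### D. Proof of Corollary 1

The thin QR decompositions of $\mathbf C_1,\dots,\mathbf C_k$ are nested, and $f_i=r_1^2\cdots r_i^2>0$ for $i\le k$. This gives $r_k^2=f_k/f_{k-1}$. By Theorem 1,

$$\sigma_1\cdots\sigma_i=c_i(\tau)\sqrt{f_i(\boldsymbol\alpha)f_i(\boldsymbol\beta)}\,\big(1+O(\tau)\big),\qquad i\le k .$$

Dividing the case $i=k$ by the case $i=k-1$ (an empty product if $k=1$) and squaring gives (7).

Let $\mathbf p_i$ and $\mathbf v_i$ be corresponding left and right unit singular vectors of $\mathbf H$. Let $\mathbf P$ be the orthogonal projection onto the span of $\mathbf q_1,\dots,\mathbf q_k$. Since $(\mathbf I-\mathbf P)\mathbf H_k=\mathbf 0$, (10) and (7) give

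$$\|(\mathbf I-\mathbf P)\mathbf p_k\|=\frac{\|(\mathbf I-\mathbf P)(\mathbf H-\mathbf H_k)\mathbf v_k\|}{\sigma_k}\le\frac{\rho\,t_{k+1}}{\sigma_k}=O(\tau).$$

By induction on $k$, each $\mathbf p_i$ with $i<k$ is within $O(\tau)$ of $\mathbf q_i$, up to phase. As $\mathbf p_k$ is orthogonal to these vectors, its components along $\mathbf q_1,\dots,\mathbf q_{k-1}$ are $O(\tau)$. Hence $\mathbf p_k$ is within $O(\tau)$ of $\mathbf q_k$, up to phase. ∎
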